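\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}[definition]{Example}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\OO}{\mathcal O}
\newcommand{\nae}{N\mathscr A_e}
\newcommand{\cod}{\mathscr A_e\text{-}\operatorname{cod}}
\newcommand{\id}{\operatorname{id}}

\title[Augmentations and Jordan blocks]{Augmentations and Jordan blocks:
a short proof of the codimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a function germ $g$ has an isolated singularity, multiplication by $g$ splits
its Milnor algebra into $\tau(g)$ Jordan blocks of total size $\mu(g)$. We show
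from the definitions that the normal space of any augmentation via $g$ splits
along the same blocks. This gives a short proof of the theorem of Breva Ribes and
Oset Sinha on the codimension of an augmentation, including Houston's lower bound
and the cases of equality. We then obtain Houston's formula for the image Milnor
number of an augmentation by counting critical points, and recover the fact that
Mond's inequality passes from a map-germ to its augmentations.
\end{abstract}

\maketitle

\section{Introduction}

Many entries in the known lists of simple map-germs come from germs in lower
dimensions, by substituting a function for the parameter of an unfolding. For
instance, the cusp $(y^2,y^3)$ gives rise in this way to the series
$(y^2,y^3+z^{k+1}y,z)$.

\begin{definition}
A \emph{1-parameter stable unfolding} (OPSU) of a holomorphic germ
$f\colon(\C^n,0)\to(\C^p,0)$ is a stable germ
$F(x,\lambda)=(f_\lambda(x),\lambda)$ with $\lambda\in\C$ and $f_0=f$. For
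$g\colon(\C^d,0)\to(\C,0)$, the corresponding \emph{augmentation} is
\[
A_{F,g}(f)(x,z)=(f_{g(z)}(x),z).
\]
\end{definition}

When $g$ has an isolated singularity, the codimension of this germ is controlled
by the Tjurina and Milnor numbers of $g$:
\begin{equation}\label{eq_bounds}
\cod(f)\,\tau(g)\leq\cod(A_{F,g}(f))\leq\cod(f)\,\mu(g).
\end{equation}
Houston \cite{H04} proved the first inequality, and showed that it is an equality
if $g$ is quasi-homogeneous or $F$ is substantial (see Section 2). Breva Ribes and
Oset Sinha \cite[Theorem 3.3]{BO} proved the converse and the second inequality.
They applied their theorem to the following problem from \cite{M91}, in which
$\mu_I$ is the image Milnor number (see \cite{GN,R} for recent work).

\smallskip
\emph{Mond's conjecture:} An $\A$-finite germ $f\colon(\C^n,0)\to(\C^{n+1},0)$
for which $\mu_I$ is defined satisfies $\cod(f)\leq\mu_I(f)$, and the two numbers
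agree when $f$ is quasi-homogeneous.
\smallskip

Namely, they showed in \cite[Theorem 3.7]{BO} that augmentations inherit this
inequality from $f$.

The proof in \cite{BO}, the only one known to us, has several layers. Damon's
theorem \cite{D} expresses $\cod(f)$ through the vector fields tangent to the
discriminant of $F$. A computation from \cite{H04} presents $\cod(A_{F,g}(f))$ as
the colength of an ideal, and gives the lower bound. The upper bound is then
obtained by repeated division, and the case of equality by a separate comparison
of ideals. The application also needs the formula
$\mu_I(A_{F,g}(f))=\mu_I(f)\mu(g)$, which comes from Houston's work on join
theorems for disentanglements \cite[Corollary 6.4]{H02} and was extended to any
corank by Gim\'enez Conejero and Nu\~no-Ballesteros \cite{GN}.

In this paper we prove both theorems of \cite{BO} without using any of these
results. Section 2 lists the classical facts that we do use. In Section 3 we show
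that the normal space of the augmentation is a direct sum with one summand for
each Jordan block of multiplication by $g$ on its Milnor algebra. A block of size
$b$ contributes between $\cod(f)$ and $b\cdot\cod(f)$ to the dimension. Adding
over the blocks gives \eqref{eq_bounds} and the cases of equality together. In
Section 4 we deduce the formula for $\mu_I$ from Siersma's count of critical
points and the chain rule.

Some of the ideas have precedents. Almir\'on \cite{Al} used multiplication by $g$
on the Milnor algebra to study the Tjurina number of a sum of functions in
separate variables, and Zheng and Zuo \cite[Section 5]{ZZ} expressed that number
in terms of Jordan blocks. Our formula \eqref{eq_exact} is the counterpart of
theirs for map-germs. The relative normal space that we work with is standard
(see \cite[Chapter 3]{MN}). It appears for another purpose in
\cite[Section 7]{BO}, and \cite[Lemma 7.2]{BO} and \cite{BO2} contain variants of
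parts of our Lemma \ref{lem_opsu}. The critical points used in Section 4 are
studied in a similar way, for a single stabilisation, in \cite[Section 2]{GN}.

\section{Preliminaries}

All germs are holomorphic, $\OO_s$ is the ring of function germs at $0\in\C^s$,
and dimensions are taken over $\C$. The \emph{normal space} of
$f\colon(\C^n,0)\to(\C^p,0)$ is
\[
\nae f=\frac{\OO_n^p}{\{df\,\xi+\eta\circ f:\ \xi\in\OO_n^n,\ \eta\in\OO_p^p\}}.
\]
Its dimension is $\cod(f)$, and $f$ is \emph{$\A$-finite} when this is finite. A
germ is \emph{stable} if all its unfoldings are trivial. We use the basic
properties of stability, due to Mather (see \cite{MN}): a germ is stable if and
only if its normal space is zero; any unfolding of a stable germ or multigerm is
stable; and a finite stable germ has a representative whose multigerms are all
stable.

We write $x$ and $X$ for the coordinates on $\C^n$ and $\C^p$, and give the
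parameters of an unfolding the same name in source and target. A vector field
$\eta$ on the target of $F$ is \emph{liftable} if $\eta\circ F=dF\,\xi$ for some
vector field $\xi$ on the source.

\begin{definition}[\cite{H04}]
An OPSU $F$ is \emph{substantial} if it has a liftable vector field whose last
component is $\lambda$.
\end{definition}

For $g\colon(\C^d,0)\to(\C,0)$ with an isolated singularity, let $Jg$ be the
ideal generated by its partial derivatives and $Q=\OO_d/Jg$ its Milnor algebra.
Then $\mu(g)=\dim Q$ and $\tau(g)=\dim Q/gQ$. As in \cite[Theorem 3.3]{BO},
quasi-homogeneity of $g$ is understood up to a change of coordinates.

\begin{teo}[Saito \cite{Sa}]\label{thm_saito}
A function germ $g$ with an isolated singularity is quasi-homogeneous if and only
if $g\in Jg$.
\end{teo}

The rest of this section is needed only in Section 4. Let
$f\colon(\C^n,0)\to(\C^{n+1},0)$ be $\A$-finite. Then $f$ and its unfoldings are
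finite, so their images are irreducible hypersurface germs. A
\emph{stabilisation} of $f$ is an unfolding $(\tilde f_t(x),t)$ with a
representative in which all multigerms of $\tilde f_t$ are stable for $t\neq0$.
One exists, for example, in corank 1 and in the nice dimensions. Whenever we write
$\mu_I(f)$ we assume that $f$ is $\A$-finite and has a stabilisation.

\begin{teo}[Siersma {\cite[Theorem 2.3]{Si}}, Mond \cite{M91}; see
{\cite[Section 8.3]{MN}}]\label{thm_siersma}
Let $E_t(X)=0$ be a reduced equation of the image of a stabilisation of $f$. For
$0<|t|\ll\varepsilon\ll1$, the part of the image of $\tilde f_t$ in the ball
$B_\varepsilon$ is homotopy equivalent to a wedge of $n$-spheres. Their number
$\mu_I(f)$ depends only on $f$, and
\[
\mu_I(f)=\sum_{X_0}\mu(E_t;X_0),
\]
where $X_0$ runs over the finitely many critical points of $E_t$ in
$B_\varepsilon\setminus E_t^{-1}(0)$.
\end{teo}

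The word ``reduced'' can be dropped. Indeed, by irreducibility every equation is
a power of a reduced one, and taking powers does not change the Jacobian ideal off
the zero set.

We also use two standard facts about functions. First, a germ
$(\C^s,0)\to(\C,0)$ has a representative with no critical points off its zero
set. Second, at an isolated zero of a holomorphic map $\C^s\to\C^s$, the local
degree equals the colength of the ideal generated by the components
\cite[Section 5]{AGV}.

\section{Codimension of an augmentation}

For an unfolding $H(x,u)=(h(x,u),u)$ of $f$, with $u\in\C^s$, consider the map
\[
\rho_H\colon\OO_{n+s}^n\oplus\OO_{p+s}^p\to\OO_{n+s}^p,\qquad
\rho_H(\xi,\eta)=d_xh\,\xi+\eta\circ H.
\]
Its cokernel $N(H)$ is the \emph{relative normal space} of $H$. It is an
$\OO_{p+s}$-module via $H$.

\begin{lem}\label{lem_normal}
$\nae H$ is isomorphic to the quotient of $N(H)$ by the submodule generated by
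the classes of $\partial_{u_1}h,\ldots,\partial_{u_s}h$.
\end{lem}

\begin{proof}
The map $\OO_{n+s}^p\oplus\OO_{n+s}^s\to\OO_{n+s}^p$ given by
$(v,w)\mapsto v-d_uh\,w$ is onto, and its kernel consists of the fields
$dH(0,w)$. It sends $dH(\xi,w)+(\eta,\kappa)\circ H$ to
$\rho_H(\xi,\eta)-\sum_i(\kappa_i\circ H)\,\partial_{u_i}h$.
\end{proof}

From now on $F(x,\lambda)=(\bar f(x,\lambda),\lambda)$ is an OPSU of $f$, and
$N=N(F)$.

\begin{lem}\label{lem_opsu}
The module $N$ is generated by the class $e$ of $\partial_\lambda\bar f$, and
$N/\lambda N\cong\nae f$. Moreover, $F$ is substantial if and only if
$\lambda N=0$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem_normal}, since $\nae F=0$. For the second, set
$\lambda=0$ in $\rho_F$. Finally, the equation $(\eta,\lambda)\circ F=dF(\xi,w)$
says that $w=\lambda$ and $\lambda\,\partial_\lambda\bar f=\rho_F(-\xi,\eta)$, so
it has a solution exactly when $\lambda e=0$.
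\end{proof}

Let $g$ have an isolated singularity and put $A=A_{F,g}(f)$. Multiplication by $g$
is a nilpotent endomorphism of $Q$, so it has a Jordan basis
\[
g^im_j\quad(0\leq i<b_j),\qquad\text{where } m_j\in\OO_d
\text{ and } g^{b_j}m_j\in Jg.
\]
The number of blocks is $\dim Q/gQ=\tau(g)$, and their sizes $b_j$ add up to
$\mu(g)$.

\begin{prop}\label{prop_split}
There is an isomorphism of vector spaces
\[
\nae A\cong\bigoplus_{j=1}^{\tau(g)}N/\lambda^{b_j}N.
\]
\end{prop}

\begin{proof}
Write $a^g$ for the result of substituting $\lambda=g(z)$ in a germ $a$. Since
$F\times\id_d$ is stable, Lemma \ref{lem_normal} lets us write any
$v(x,z)\in\OO_{n+d}^p$ as
\[
v=d_x\bar f\,\xi(x,\lambda,z)+\eta(F,z)+a(F,z)\,\partial_\lambda\bar f.
\]
Substituting $\lambda=g(z)$ shows that $N(A)$ is generated by the class of
$(\partial_\lambda\bar f)^g$. By the chain rule,
$\partial_{z_i}(\bar f^g)=\partial_{z_i}g\cdot(\partial_\lambda\bar f)^g$. Hence
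Lemma \ref{lem_normal} gives $\nae A\cong N(A)/Jg\,N(A)$, which is the cokernel of
$\rho_A$ reduced modulo $Jg$.

Let $y$ stand for either $x$ or $X$. As $Jg$ contains a power of the maximal ideal
of $\OO_d$, we have $\C\{y,z\}/\langle Jg\rangle=\C\{y\}\otimes_\C Q$. The map
\[
\bigoplus_j\frac{\C\{y,\lambda\}}{\langle\lambda^{b_j}\rangle}\longrightarrow
\frac{\C\{y,z\}}{\langle Jg\rangle},\qquad(a_j)_j\longmapsto\sum_jm_j\,a_j^g,
\]
is well defined because $g^{b_j}m_j\in Jg$. It is an isomorphism of free
$\C\{y\}$-modules, because it takes the basis element $\lambda^i$ of the $j$-th
summand to the basis element $g^im_j$. Apply it to each component of the source
and target of $\rho_A$. Since
\[
\rho_A(m_j\xi^g,m_j\eta^g)=m_j\,\rho_F(\xi,\eta)^g,
\]
it identifies $\rho_A$ modulo $Jg$ with the direct sum of the maps $\rho_F$ modulo
$\lambda^{b_j}$. Now take cokernels.
\end{proof}

\begin{teo}[{\cite{H04}, \cite[Theorem 3.3]{BO}}]\label{thm_main}
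Let $F$ be an OPSU of an $\A$-finite germ $f\colon(\C^n,0)\to(\C^p,0)$, and let
$g\colon(\C^d,0)\to(\C,0)$ have an isolated singularity. Then
\[
\cod(f)\,\tau(g)\leq\cod(A_{F,g}(f))\leq\cod(f)\,\mu(g).
\]
Equality holds on the left exactly when $g$ is quasi-homogeneous or $F$ is
substantial. For quasi-homogeneous $g$ it holds on both sides.
\end{teo}

\begin{proof}
Put $k_i=\dim\lambda^iN/\lambda^{i+1}N$. Multiplication by $\lambda$ maps each of
these quotients onto the next, so $\cod(f)=k_0\geq k_1\geq\cdots\geq0$. By
Proposition \ref{prop_split},
\begin{equation}\label{eq_exact}
\cod(A)=\sum_{j=1}^{\tau(g)}\left(k_0+k_1+\cdots+k_{b_j-1}\right).
\end{equation}
The $j$-th term lies between $k_0$ and $b_jk_0$, which gives both inequalities.

Equality holds on the left if and only if all $b_j=1$ or $k_1=0$. The first
condition says that $g\in Jg$, that is, $g$ is quasi-homogeneous (Theorem
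\ref{thm_saito}). In that case $\tau(g)=\mu(g)$ and the two bounds agree. The
second says that $\lambda N=\lambda^2N$. As $N$ is cyclic, Nakayama's lemma makes
this equivalent to $\lambda N=0$, that is, to $F$ being substantial.
\end{proof}

\begin{rem}
The hypothesis that $f$ is $\A$-finite is implicit in \cite{BO}. Proposition
\ref{prop_split} does not use it, and shows that without it all three terms of
\eqref{eq_bounds} are infinite.
\end{rem}

\begin{ex}
If $g^2\in Jg$, all blocks have size at most 2 and \eqref{eq_exact} reads
\[
\cod(A)=k_0\,\tau(g)+k_1\,(\mu(g)-\tau(g)).
\]
This can be compared with the computer calculations in \cite[Example 3.5]{BO}.
There the germ $(x,y^4+xy^2+x^2y)$, with $k_0=2$, is augmented via functions
$DG_m$ that satisfy $g^2\in Jg$, $\tau=3m^2$ and $\mu=4m^2-2m$. The codimension
57 reported for $m=3$ forces $k_1=1$. The formula then gives $7m^2-2m$ for all
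$m\geq3$, in agreement with the values 104 and 165 reported for $m=4,5$.
\end{ex}

\section{Image Milnor number and Mond's conjecture}

In this section $p=n+1$, the corank of $f$ is arbitrary, and $F$, $g$ and $A$ are
as above.

\begin{prop}[\cite{H02,GN}]\label{prop_product}
If $f$ is $\A$-finite and has a stabilisation, then the same is true of $A$, and
$\mu_I(A)=\mu_I(f)\,\mu(g)$.
\end{prop}

\begin{proof}
The germ $A$ is $\A$-finite by Theorem \ref{thm_main}. Take a stabilisation
$\tilde f_t$ of $f$, put $f_{\lambda,t}=f_\lambda+\tilde f_t-f$, and deform $F$
and $A$ by
\[
F_t(x,\lambda)=(f_{\lambda,t}(x),\lambda),\qquad A_t(x,z)=(f_{g(z),t}(x),z).
\]
As $F$ is stable, $\psi_t\circ F_t=F\circ\phi_t$ for holomorphic families of
diffeomorphisms $\phi_t,\psi_t$ that are the identity for $t=0$. If $G$ is an
equation of the image of $F$, then $G_t=G\circ\psi_t$ is one for $F_t$. So we can
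choose representatives such that, for all small $t$, all multigerms of $F_t$ are
stable and $G_t$ has no critical points off its zero set. We may also assume that
$0$ is the only critical point of $g$.

Let $t\neq0$ be small. Over a point with $z\neq0$ we can use $g$ as a coordinate,
and $A_t$ becomes $F_t\times\id_{d-1}$. Over a point with $z=0$, $A_t$ is an
unfolding of a multigerm of $\tilde f_t$. It is stable in both cases, so $A_t$
defines a stabilisation of $A$.

The images of $\tilde f_t$ and $A_t$ have equations $E_t(X)=G_t(X,0)$ and
$K_t(X,z)=G_t(X,g(z))$, and
\[
dK_t=\bigl(d_XG_t,\ \partial_\lambda G_t\cdot dg\bigr).
\]
Where $G_t\neq0$ and $d_XG_t=0$, we must have $\partial_\lambda G_t\neq0$. Hence
the critical points of $K_t$ off its zero set are exactly the points $(X_0,0)$,
where $X_0$ is a critical point of $E_t$ off its zero set. At such a point
$\partial_\lambda G_t$ is a unit, so the Jacobian ideal of $K_t$ is generated by
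the components of $P_1$, where
\[
P_s(X,z)=\bigl(d_XG_t(X,s\,g(z)),\ dg(z)\bigr),\qquad0\leq s\leq1.
\]
Since $dg(z)=0$ forces $z=0$, the zeros of $P_s$ do not depend on $s$. Therefore
neither does its local degree at $(X_0,0)$. But $P_0=dE_t\times dg$, so
\[
\mu(K_t;(X_0,0))=\mu(E_t;X_0)\,\mu(g).
\]
Sum over $|X_0|<\varepsilon$ and apply Theorem \ref{thm_siersma} to $A$ and to
$f$.
\end{proof}

\begin{teo}[{\cite[Theorem 3.7]{BO}}]
Suppose that $f\colon(\C^n,0)\to(\C^{n+1},0)$ satisfies Mond's conjecture and has
an OPSU $F$, and that $g$ has an isolated singularity. Then
\[
\cod(A_{F,g}(f))\leq\mu_I(A_{F,g}(f)),
\]
and the two numbers agree when both $f$ and $g$ are quasi-homogeneous.
\end{teo}

\begin{proof}
We conclude as in \cite{BO}. Theorem \ref{thm_main}, the hypothesis on $f$ and
Proposition \ref{prop_product} give
\[
\cod(A)\leq\cod(f)\,\mu(g)\leq\mu_I(f)\,\mu(g)=\mu_I(A).
\]
The first step is an equality for quasi-homogeneous $g$, and the second for
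quasi-homogeneous $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} P. Almir\'on, \emph{The Tjurina number for Sebastiani--Thom type
isolated hypersurface singularities}, arXiv:2205.12806.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
\emph{Singularities of differentiable maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem{BO} I. Breva Ribes and R. Oset Sinha, \emph{Augmentation of
singularities: $\mu/\tau$-type conjectures and simplicity}, arXiv:2305.13811.

\bibitem{BO2} I. Breva Ribes and R. Oset Sinha, \emph{A note on 1-parameter stable
unfoldings}, arXiv:2410.10321.

\bibitem{D} J. Damon, \emph{$\A$-equivalence and the equivalence of sections of
images and discriminants}, Singularity theory and its applications, Part I,
Lecture Notes in Math. 1462, Springer, 1991, 93--121.

\bibitem{GN} R. Gim\'enez Conejero and J. J. Nu\~no-Ballesteros, \emph{A weak
version of Mond's conjecture}, arXiv:2207.01735.

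\bibitem{H02} K. Houston, \emph{Bouquet and join theorems for disentanglements},
Invent. Math. 147 (2002), 471--485.

\bibitem{H04} K. Houston, \emph{Augmentation of singularities of smooth mappings},
Internat. J. Math. 15 (2004), 111--124.

\bibitem{M91} D. Mond, \emph{Vanishing cycles for analytic maps}, Singularity
theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991,
221--234.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of
mappings}, Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem{R} R. Rim\'anyi, \emph{Mond's conjecture for corank-one maps from $\C^3$
to $\C^4$}, arXiv:2610.03331.

\bibitem{Sa} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem{Si} D. Siersma, \emph{Vanishing cycles and special fibres}, Singularity
theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991,
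292--301.

\bibitem{ZZ} S. Zheng and H. Zuo, \emph{Hodge--Tjurina numbers, Tjurina spectra,
and Thom--Sebastiani formulas}, arXiv:2610.08290.

\end{thebibliography}

\end{document}
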